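\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\newcommand{\KK}{K_0({\rm Var}^{\hat\mu}_{\CC})}
\newcommand{\oS}{\overline{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Motivic infinite cyclic covers without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez Villa, Libgober and Maxim attached a class in $\KK$ to an infinite cyclic cover of a punctured neighborhood of a simple normal crossing divisor, and deduced its birational invariance from the weak factorization theorem. We give a short proof of this invariance which uses neither weak factorization nor motivic integration. It consists in counting the orbits of one $\CC^*$-action in two ways.
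\end{abstract}

\maketitle

\section{Introduction}

Up to homotopy, the Milnor fiber of a hypersurface singularity is an infinite cyclic cover of the local complement of the hypersurface. Denef and Loeser \cite{DL1,DL3} gave it a motivic counterpart, which they expressed through finite cyclic covers of the strata of a log-resolution. Gonz\'alez Villa, Libgober and Maxim \cite{GLM} observed that this expression needs no function. It makes sense for a simple normal crossing divisor $E\subset X$ and an infinite cyclic cover, of finite type, of a punctured neighborhood of $E$. They called the resulting class the {\it motivic infinite cyclic cover}, and their main result \cite[Theorem 3.7]{GLM} is its birational invariance.

The proof in \cite{GLM} reduces to a single blow-up by the weak factorization theorem \cite{AKMW}. It then proceeds by induction on the dimension of the center, with a separate discussion when the holonomy about the exceptional divisor vanishes. The sequel \cite{GLM2} follows the same plan. For covers defined by a function, other proofs are known: by arc spaces after inverting $\LL$ \cite{DL1}, by Hrushovski--Kazhdan integration \cite{NP}, and by weak factorization combined with blow-up formulas for log spaces \cite[Theorem 7.1]{CFP}.

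In this note we prove the theorem without factoring the birational map. A birational morphism $X'\to X$ is realized by one smooth variety with a $\CC^*$-action, having $X'$ as source and $X$ as sink. We attach a class to each family of orbits lying over $E$ and add up these classes twice, sorting the orbits first by initial point and then by end point. The source emits the class of $X'$, and the sink absorbs the class of $X$. Every other fixed point emits exactly what it absorbs, because the local equation of $E$ is an invariant function. Hence the two classes agree.

The variety in question is the birational cobordism of Morelli and W{\l}odarczyk \cite{Mo,Wl}, as constructed in \cite[\S2.3]{AKMW}. Its construction is the first step in the proof of weak factorization. The rest of that proof, which deals with the singularities of the intermediate quotients, is not needed here: we only use equivariant resolution and the local structure of $\CC^*$-actions. Comparing the two Bia{\l}ynicki-Birula decompositions \cite{BB} is a classical device, and the monomial substitution in Lemma \ref{torus} is standard (cf.\ \cite{DL2}). What appears to be new is the count of orbits in Section \ref{count}.

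Section \ref{s2} fixes the setting, and Section \ref{s3} proves the theorem. In Section \ref{s4} we specialize it to the motivic Milnor fiber.

\section{Cyclic covers of punctured neighborhoods}\label{s2}

Let $E=\sum_{i\in J}E_i$ be a simple normal crossing (snc) divisor on a smooth irreducible complex quasi-projective variety $X$. For $\emptyset\ne I\subseteq J$, let $E_I^\circ$ be the set of points lying on the $E_i$ with $i\in I$ and on no other component. A {\it punctured neighborhood} of $E$ is a set $T^*=T\setminus E$, where $T$ is an open neighborhood of $E$ in the classical topology. Only its germ along $E$ matters.

A {\it holonomy} is a class $\Delta\in H^1(T^*,\ZZ)$. Let $m_i$ be its value on a meridian of $E_i$. The corresponding infinite cyclic cover is {\it of finite type} if no $m_i$ is zero. For a nowhere vanishing function $g$, we write $\omega(g)$ for the integral class of $\frac{1}{2\pi\sqrt{-1}}\frac{dg}{g}$, and also for its reductions.

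Recall that a class in $H^1$ of the complement of a divisor in a complex manifold extends across the divisor if it vanishes on the meridians, and that the extension is unique. Fix an integer $n\ge1$ and put
$$m_I=\gcd(n,\ m_i\mid i\in I).$$
Then $\Delta$ modulo $m_I$ extends uniquely to a class
$$\Delta_I\in H^1\Big(T\setminus\bigcup_{j\notin I}E_j,\ \ZZ/m_I\Big).$$
For a locally closed subvariety $V\subseteq E_I^\circ$, let $\widetilde V\to V$ be the $\ZZ/m_I$-cover defined by $\Delta_I|_V$.

Suppose that $\Delta$ is of finite type and that every $m_i$ divides $n$. Then $n$ plays no role, $\Delta_I$ is the map on $\pi_1(E_I^\circ)$ induced by $\Delta$, and $\widetilde{E_I^\circ}$ is the cover of \cite[Definition 3.3]{GLM}. The purpose of $n$ is to let us work on auxiliary varieties where some $m_i$ may vanish.

\begin{dfn}\label{equiv}
An {\it equivalence} between $(X_1,E_1,\Delta_1)$ and $(X_2,E_2,\Delta_2)$ is a birational map $\Phi:X_1\dashrightarrow X_2$ which identifies the germs of punctured neighborhoods and satisfies $\Phi^*\Delta_2=\Delta_1$. The first condition means that for every $T_2^*$ there is a $T_1^*$ on which $\Phi$ is regular, with $\Phi(T_1^*)\subseteq T_2^*$, and likewise for $\Phi^{-1}$.
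\end{dfn}

\begin{remark}
This is \cite[Definition 2.3]{GLM}, written out for germs. There $\Phi(T_1^*)$ and $T_2^*$ are required to be deformation retracts of each other. We only retain that each contains the other after shrinking.
\end{remark}

A {\it modification} of $(X,E)$ is a projective birational morphism $p:X'\to X$, which is an isomorphism over $X\setminus E$, such that $X'$ is smooth and $E'=p^{-1}(E)_{\rm red}$ is snc. We give it the holonomy $p^*\Delta$.

\begin{lemma}\label{roof}
Let $\Phi$ be an equivalence. After replacing each $X_k$ by a Zariski neighborhood of $E_k$, there are modifications $p_k:X'\to X_k$ $(k=1,2)$ with $p_2=\Phi\circ p_1$, which induce the same divisor and the same holonomy on $X'$.
\end{lemma}

\begin{proof}
Let $U\subseteq X_1\setminus E_1$ be the set of points at which $\Phi$ is a local isomorphism with value outside $E_2$, and identify $U$ with $\Phi(U)$. It contains punctured neighborhoods of both divisors. So $U\cup E_k$ is constructible and classically open, hence Zariski open, and we may assume $X_k=U\cup E_k$.

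Let $\overline X_2$ be a projective closure of $X_2$, and let $\Gamma\subset X_1\times\overline X_2$ be the closure of the diagonal copy of $U$. Let $(x_1,x_2)\in\Gamma$ with $x_1\in E_1$, and choose $u_l\in U$ tending to $x_1$ in $X_1$ and to $x_2$ in $\overline X_2$. Then $x_2\in E_2$. Otherwise $X_2\setminus\{x_2,u_1,u_2,\dots\}$ would be a neighborhood of $E_2$, and would have to contain $u_l$ for large $l$.

Thus $\Gamma\subset X_1\times X_2$. It is projective over $X_1$ and, by symmetry, over $X_2$. Take for $X'$ a log-resolution of $(\Gamma,\Gamma\setminus U)$ which is an isomorphism over $U$.
\end{proof}

\section{Motivic infinite cyclic covers}\label{s3}

Let $\hat\mu=\varprojlim\mu_m$. As in \cite{DL3,GLM}, the ring $\KK$ is generated by the classes of varieties with a good $\hat\mu$-action, subject to the scissor relation, the product relation, and the following one:
\begin{equation}\label{third}
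[Y\times\CC,\sigma]=[Y\times\CC,\sigma']\quad\text{if $\sigma,\sigma'$ are affine liftings of one action on $Y$.}
\end{equation}
The class of $\CC$ with trivial action is denoted by $\LL$.

By the Riemann existence theorem, the cover of a variety $V$ defined by a class $a\in H^1(V,\ZZ/m)$ is algebraic. Identifying $1\in\ZZ/m$ with $e^{2\pi\sqrt{-1}/m}\in\mu_m$, we get a class $[V,a]_m\in\KK$. For $a=\omega(g)$ the cover is $\{z^m=g\}$, with $\mu_m$ acting on $z$. By Kummer theory, every $a$ has this form Zariski locally.

\begin{lemma}\label{torus}
Let $s_1,\dots,s_r$ be the coordinates of $(\CC^*)^r$, let $j_1,\dots,j_r\in\ZZ$, and put $d=\gcd(m,j_1,\dots,j_r)$. Then
$$\Big[V\times(\CC^*)^r,\ a+\sum_k j_k\,\omega(s_k)\Big]_m=(\LL-1)^r\,[V,\ a\bmod d]_d .$$
\end{lemma}

\begin{proof}
By the scissor relation we may assume $a=\omega(g)$. The cover is then $\{z^m=g\prod s_k^{j_k}\}\subset V\times(\CC^*)^{r+1}$. The monomial $u=z^{m/d}\prod s_k^{-j_k/d}$ is primitive, so it belongs to a system of monomial coordinates $u,u_1,\dots,u_r$ on $(\CC^*)^{r+1}$. In these coordinates the cover is $\{u^d=g\}\times(\CC^*)^r$. An element $\zeta\in\mu_m$ multiplies $u$ by $\zeta^{m/d}$ and each $u_k$ by a power of $\zeta$. By \eqref{third}, each factor $\CC^*=\CC\setminus\{0\}$ contributes $\LL-1$.
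\end{proof}

\begin{dfn}\label{maindef}
For a constructible subset $C\subseteq E$, put
$$S_X(C)=\sum_{\emptyset\ne I\subseteq J}(1-\LL)^{|I|-1}\,[\widetilde{C\cap E_I^\circ}]\in\KK .$$
This is additive in $C$. Suppose that $\Delta$ is of finite type and that every $m_i$ divides $n$. For $A\subseteq J$ and $E^A=\bigcup_{i\in A}E_i$, the {\it motivic infinite cyclic cover} of \cite[Definition 3.5]{GLM} is $S^A_{X,E,\Delta}=S_X(E^A)$. The superscript is dropped when $A=J$.
\end{dfn}

We can now state the theorem of \cite{GLM}.

\begin{theorem}\label{main}
Let $\Phi$ be an equivalence between $(X_1,E_1,\Delta_1)$ and $(X_2,E_2,\Delta_2)$, both of finite type. Then $S_{X_1,E_1,\Delta_1}=S_{X_2,E_2,\Delta_2}$ in $\KK$. More generally,
$$S^{A_1}_{X_1,E_1,\Delta_1}=S^{A_2}_{X_2,E_2,\Delta_2}$$
whenever $E_1^{A_1}$ and $E_2^{A_2}$ have the same preimage in the closure of the graph of $\Phi$.
\end{theorem}

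Choose $n$ divisible by all the $m_i$ of $\Delta_1$ and of $\Delta_2$. The theorem follows by applying the next proposition to the two modifications of Lemma \ref{roof}.

\begin{prop}\label{mod}
Let $\Delta$ and $n$ be arbitrary, and let $p:X'\to X$ be a modification of $(X,E)$. Then $S_{X'}(p^{-1}(C))=S_X(C)$ for every constructible $C\subseteq E$.
\end{prop}

The proof uses the following standard facts about a variety $B$ with a $\CC^*$-action.
\begin{enumerate}
\item[(R)] Given an invariant effective Cartier divisor $D$, there is an equivariant projective log-resolution of $(B,D)$ which is an isomorphism over the open set where $B$ is smooth and $D$ has snc support. (Apply \cite[Theorem 3.36]{Ko} and then \cite[Theorem 1.4]{BDMV}. The action lifts because both are functorial.)
\item[(S)] If $B$ is smooth, it is covered by invariant affine open sets \cite{Su}.
\item[(B)] If $B$ is smooth and $v$ is a fixed point, the points $b$ with $\lim_{\lambda\to0}\lambda b=v$ form an affine space, whose dimension is the number of positive weights on the tangent space at $v$ \cite[\S4]{BB}.
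\end{enumerate}

\subsection{The cobordism}

\begin{lemma}\label{cob}
There is a smooth quasi-projective variety $B$ with a $\CC^*$-action, and an invariant projective morphism $q:B\to X$, with the following properties.
\begin{enumerate}
\item The divisor $D=q^{-1}(E)_{\rm red}$ is snc.
\item $B$ contains, as invariant open subsets, a line bundle over $X'$ and a line bundle over $X$, with $\CC^*$ scaling the fibers with weights $1$ and $-1$ respectively. On their zero sections, $q$ is $p$ and the identity respectively.
\item The zero sections $X'$ and $X$ are closed and disjoint, and all other fixed points lie in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $p$ is the blow-up of an ideal $\mathcal I$ \cite[II.7.17]{Ha}. After dividing by its divisorial part, $\mathcal I$ is trivial in codimension one. On $U=X\setminus E$ it is invertible, hence trivial.

Let $\CC^*$ act on $X\times\PP^1$ by scaling the coordinate $t$, and let $B_0$ be the blow-up of the subscheme $V(\mathcal I)\times\{0\}$, whose ideal is $\mathcal I+(t)$. It contains the line bundle $X\times(\PP^1\setminus\{0\})$. For a nonzero local section $g$ of $\mathcal I$, the $g$-chart of $B_0$ is ${\rm Spec}\,\mathcal O_X[\mathcal I/g][t/g]$, which is the product of the $g$-chart of $X'$ with a line. These charts glue to a line bundle over $X'$.

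On the two bundles, $B_0$ is smooth and the preimage of $E$ has snc support. So (R) gives a log-resolution $B\to B_0$ which leaves them unchanged. The zero sections are closed because they are proper over $X$, and they lie over $t=0$ and $t=\infty$. They contain the fixed points of $B\setminus D=U\times\PP^1$.
\end{proof}

From now on, $D_i$, $D_I^\circ$, $m_i$, $m_I$ and $\Delta_I$ refer to $(B,D,q^*\Delta)$. Let $F$ be the fixed locus. For $V\subseteq F$, let $V^+$ (resp.\ $V^-$) be the set of points $b\in B$ such that $\lambda b$ tends to a point of $V$ as $\lambda\to0$ (resp.\ $\lambda\to\infty$). A function $y$ has {\it weight} $w$ if $y(\lambda b)=\lambda^wy(b)$.

\begin{lemma}\label{chart}
A fixed point $x\in D_I^\circ$ has an invariant affine neighborhood $O$ with \'etale coordinates $(y_i)_{i\in N}$ centered at $x$, where $N\supseteq I$, such that $y_i$ has a weight $w_i$, $D_i\cap O=\{y_i=0\}$ for $i\in I$, and no other component of $D$ meets $O$. Let $P=\{i\in N\mid w_i>0\}$. For every locally closed $V\subseteq F\cap O$, the limit map and the functions $(y_i)_{i\in P}$ give an isomorphism $V^+\cong V\times\CC^P$.
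\end{lemma}

\begin{proof}
Start with a neighborhood given by (S). The ideals of $x$ and of the $D_i$ are graded, so we can choose homogeneous local coordinates at $x$ which include equations of the $D_i$, $i\in I$. The required conditions fail on a closed invariant set not containing $x$. We remove it by inverting a homogeneous function which is nonzero at $x$.

The coordinate map is equivariant and \'etale, so the ideal of $F_O=F\cap O$ is generated by the $y_i$ with $w_i\neq0$. The set $F_O^+$ is cut out in $O$ by the functions of negative weight. Its coordinate ring is therefore nonnegatively graded. The part of weight zero is $\mathcal O(F_O)$, and the part of positive weight is the ideal generated by $(y_i)_{i\in P}$. It follows, weight by weight, that these $y_i$ generate the ring over $\mathcal O(F_O)$. So $F_O^+\to F_O\times\CC^P$ is a closed embedding. It is onto by (B).
\end{proof}

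\subsection{Counting orbits}\label{count}

A {\it block} is a connected invariant locally closed subvariety $Q$ of a stratum $D_K^\circ$ which is equivariantly isomorphic to a product $Y\times\CC^*$, with action $\lambda(y,s)=(y,\lambda^ws)$ for some $w\ne0$. By the K\"unneth formula, $\Delta_K|_Q=a+j\,\omega(s)$ with $a\in H^1(Y,\ZZ/m_K)$. We put $d=\gcd(m_K,j)$ and
$$\oS(Q)=(1-\LL)^{|K|-1}\,[Y,\ a\bmod d]_d .$$
This does not depend on the product structure. Indeed, $Y$ is the orbit space, $d$ is the largest divisor of $m_K$ modulo which $\Delta_K$ vanishes on the orbits, and $a\bmod d$ is the unique class on $Y$ which pulls back to $\Delta_K\bmod d$.

An invariant locally closed subvariety of $Q$ has the form $Y'\times\CC^*$. Hence two finite partitions of a set into blocks have a common refinement into blocks. By the scissor relation, $\oS$ extends to an additive function on finite disjoint unions of blocks.

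\begin{example}\label{ex}
Let $p$ be the blow-up of the origin in $\CC^2$, with $E=\{x_1x_2=0\}$ and $\Delta=m_1\omega(x_1)+m_2\omega(x_2)$, and put $m=\gcd(n,m_1,m_2)$. Here $B=B_0$ has one fixed point outside $X'\cup X$. It has coordinates $(x_1/t,\,x_2/t,\,t)$ of weights $(-1,-1,1)$, and $D$ is the union of the coordinate planes.

One orbit leaves this point, namely the $t$-axis. It ends at $0\in X$ and has class $(1-\LL)[\mu_m]=S_X(\{0\})$. The orbits arriving at the point start from the exceptional curve of $X'$ and fill the plane $t=0$. The two axes of this plane each have class $(1-\LL)[\mu_m]$, and the open torus has class $(\LL-1)[\mu_m]$. The total is again $(1-\LL)[\mu_m]$. \hfill$\square$
\end{example}

The same cancellation takes place in general.

\begin{lemma}\label{flow}
In the notation of Lemma \ref{chart}, let $V\subseteq F\cap O\cap D_I^\circ$ be connected and locally closed. Then $V^+\setminus V$ is a finite disjoint union of blocks, and
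$$\oS(V^+\setminus V)=
\begin{cases}
(1-\LL)^{|I|-2}\,[\widetilde V] & \text{if } P\cap I\ne\emptyset,\\
(1-\LL)^{|I|-1}\,[\widetilde V] & \text{if } P\cap I=\emptyset \text{ and } |P|=1.
\end{cases}$$
The same holds for $V^-$, with $P$ replaced by $\{i\in N\mid w_i<0\}$.
\end{lemma}

\begin{proof}
The set $V^+\setminus V$ is the disjoint union of the sets $Q_G=V\times(\CC^*)^G$, for $\emptyset\ne G\subseteq P$, on which $y_i\neq0$ for $i\in G$ and $y_i=0$ for $i\in P\setminus G$. If $i\in I\setminus P$, then $y_i$ vanishes on $V^+$, since $w_i\le0$ and $y_i|_V=0$. So $Q_G\subseteq D^\circ_{I\setminus G}$. Note that $I\setminus G\neq\emptyset$, because $q(V^+)=q(V)\subseteq E$.

The class $q^*\Delta-\sum_{i\in I}m_i\,\omega(y_i)$ vanishes on the meridians of $D\cap O$, so it extends to a class $\beta$ on $O\cap q^{-1}(T)$. On $V^+=V\times\CC^P$, the class $\beta$ is pulled back from $V$. By uniqueness of extensions,
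$$\Delta_I|_V=\beta|_V \bmod m_I,\qquad
\Delta_{I\setminus G}|_{Q_G}=\beta|_V+\sum_{i\in I\cap G}m_i\,\omega(y_i)\ \bmod m_{I\setminus G}.$$

Choose monomial coordinates $s_1,\dots,s_{|G|}$ on $(\CC^*)^G$ such that $\CC^*$ moves only $s_1$. This shows that $Q_G$ is a block. The last sum becomes $\sum j_k\,\omega(s_k)$, where the $j_k$ generate the same ideal as the $m_i$ with $i\in I\cap G$. Hence $\gcd(m_{I\setminus G},j_1,\dots,j_{|G|})=m_I$. Lemma \ref{torus}, applied to the orbit space $V\times(\CC^*)^{|G|-1}$, now gives
\begin{equation}\label{QG}
\oS(Q_G)=(1-\LL)^{|I\setminus G|-1}(\LL-1)^{|G|-1}\,[\widetilde V].
\end{equation}

This settles the second case, where $G=P$. In the first case, fix $i\in P\cap I$. For every nonempty $G$ not containing $i$, the terms \eqref{QG} for $G$ and $G\cup\{i\}$ cancel. Only $G=\{i\}$ remains, and it gives the stated value. For $V^-$, invert the action, which does not change $\oS$.
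\end{proof}

\begin{proof}[Proof of Proposition \ref{mod}]
By noetherian induction, partition $F\cap q^{-1}(C)$ into finitely many connected locally closed subvarieties $V$ as follows. Each $V$ lies in one stratum $D_I^\circ$, in one of the three sets $X'$, $X$, $F\setminus(X'\cup X)$, and in a chart of Lemma \ref{chart} centered at a point $x\in V$.

Since $q$ is invariant and proper, every orbit has both of its limits in its own fiber of $q$. So the sets $V^+\setminus V$ partition $q^{-1}(C)\setminus F$, and so do the sets $V^-\setminus V$. Therefore
\begin{equation}\label{balance}
\sum_V\Big(\oS(V^+\setminus V)-\oS(V^-\setminus V)\Big)=0 .
\end{equation}

Suppose $V\subseteq X'$. By Lemma \ref{cob}(2), near $X'$ the divisor $D$ and its holonomy are pulled back from $X'$. In particular, $|I|$ and $\widetilde V$ are the same whether computed in $B$ or in $X'$. The only nonzero weight is $1$, and its index is not in $I$, since $X'\not\subseteq D$. Thus $V^-=V$, and by Lemma \ref{flow} the term of $V$ in \eqref{balance} is $S_{X'}(V)$. In the same way, the term of $V\subseteq X$ is $-S_X(V)$.

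For any other $V$, Lemma \ref{cob}(3) shows that $F\subseteq D$ near $x$. As $F$ is defined there by the $y_i$ with $w_i\ne0$, we have $w_i\neq0$ for some $i\in I$. A local equation of $E$ at $q(x)$ pulls back to an invariant function $u\prod_{i\in I}y_i^{e_i}$, with $u(x)\ne0$ and all $e_i>0$. Its leading monomial has weight zero, so
$$\sum_{i\in I}e_iw_i=0 .$$
Hence $I$ contains an index of positive weight and an index of negative weight. By Lemma \ref{flow}, both $\oS(V^+\setminus V)$ and $\oS(V^-\setminus V)$ equal $(1-\LL)^{|I|-2}[\widetilde V]$, so the term of $V$ is zero.

Thus \eqref{balance} reads $S_{X'}(p^{-1}(C))-S_X(C)=0$.
\end{proof}

\begin{remark}
Let $p$ be the blow-up of a smooth irreducible center $Z\subset E$ having normal crossings with $E$, with exceptional divisor $E_*$. Then $B=B_0$, and (R) is not needed. Proposition \ref{mod} gives \cite[Proposition 3.8]{GLM}, with $A'=A\cup\{*\}$ if $Z\subseteq E^A$. If $Z\not\subseteq E^A$, one must take $A'=A$ instead: when $Z$ is a point of $E_i^\circ$ with $i\notin A$, including $*$ would add $[\mu_{|m_i|}]$.
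\end{remark}

\begin{remark}
Contrary to a comment in \cite{GLM}, relation \eqref{third} cannot be omitted. Without it, $[Y]\mapsto[Y^{\hat\mu}]$ would be a homomorphism to $K_0({\rm Var}_\CC)$. In Example \ref{ex} with $m_1=m_2=1$ and $n=2$, it would send $S_X(\{0\})$ to $1-\LL$ and $S_{X'}(p^{-1}(0))$ to $2(1-\LL)$.
\end{remark}

\section{Relation with the motivic Milnor fiber}\label{s4}

Let $f$ be a nonconstant polynomial on $\CC^r$ with $f(x)=0$. Let $h:X\to\CC^r$ be a projective log-resolution of $f^{-1}(0)$ which is an isomorphism over $\{f\ne0\}$. Put $E=(f\circ h)^{-1}(0)_{\rm red}$ and $\Delta=-\omega(f\circ h)$, and take $n$ divisible by all the $m_i$.

Near a point of $E_I^\circ$ we have $f\circ h=u\prod_{i\in I}x_i^{|m_i|}$, with $u$ a unit and $x_i$ an equation of $E_i$. So $\Delta_I=\omega(u^{-1})$, and $\widetilde{E_I^\circ}$ is locally $\{z^{m_I}=u^{-1}\}$. This is the cover used by Denef and Loeser, and $S_X(h^{-1}(x))$ is their formula for the motivic Milnor fiber of $f$ at $x$ \cite[\S3.5]{DL3}. Any two such resolutions have a common modification. Proposition \ref{mod} therefore gives a new proof of the following known result \cite{GLM,NP,CFP}.

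\begin{cor}
The Denef--Loeser formula defines a class in $\KK$ which is independent of the log-resolution, without inverting $\LL$.
\end{cor}

\end{document}
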